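\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Growing modes for periodic arrays of counter-rotating vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider steady planar Euler flows made of vortices of alternating sign, arranged in a row or in a square checkerboard. For every monotone relation between vorticity and stream function, and with no restriction on the size of the cores, we prove that the linearized equation has a real unstable eigenvalue. For the explicit family of Mallier and Maslowe we obtain instability for all values of the concentration parameter and all Bloch exponents. Each member of this family has infinitely many co-periodic growing modes. The proofs use a Lyapunov--Schmidt reduction and the monotonicity of the stream function, and involve no numerical computation.
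\end{abstract}

\section{Introduction}

This paper concerns the two-dimensional Euler equation
\[
\partial_t\omega+\nabla^\perp\psi\cdot\nabla\omega=0,\qquad \omega=-\Delta\psi,\qquad \nabla^\perp\psi=(\psi_y,-\psi_x),
\]
and its steady states given by sign-changing periodic classical solutions of
\begin{equation}\label{Eq}
-\Delta\psi=g(\psi)\quad\text{in }\R^2,\qquad\text{where } g\in C^2(\R)\text{ is odd and } g'\ge0 .
\end{equation}
The best known nonlinear example is the sinh-Poisson equation, which describes the most probable states of a neutral gas of vortices \cite{MJ}. In 1993, Mallier and Maslowe \cite{MM} found its solutions
\begin{equation}\label{MM}
\psi_\eps=\log\frac{\cosh\eps y+\eps\cos x}{\cosh\eps y-\eps\cos x},\qquad g(s)=\frac{1-\eps^2}{2}\sinh 2s,\qquad 0<\eps<1 .
\end{equation}
They represent a row of counter-rotating vortices, which concentrate at points as $\eps\to1$, and they serve as a model for the experiment of \cite{TPF}. Doubly periodic solutions can be found in \cite{KS,GC}. We shall treat the following two classes of solutions of \eqref{Eq}.

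\begin{itemize}
\item A \emph{square array} is positive in the cell $\Omega=(0,\pi)^2$ and odd across the lines $x\in\pi\Z$ and $y\in\pi\Z$.
\item A \emph{row} is positive in the cell $\Omega=(-\frac\pi2,\frac\pi2)\times\R$, odd across the lines $x\in\frac\pi2+\pi\Z$, and tends to $0$ uniformly as $|y|\to\infty$. It is even in $x$ and in $y$, and in $\Omega$ it satisfies $\psi_x<0$ for $x>0$ and $\psi_y<0$ for $y>0$. For rows we assume $g'(0)<1$, which gives exponential decay.
\end{itemize}

Put $V=g'(\psi)$ and $D=\nabla^\perp\psi\cdot\nabla$. A \emph{growing mode} with rate $\sigma>0$ is a non-constant $\ph\in H^2_{loc}(\R^2)$ such that $e^{\sigma t}\ph$ solves the linearized Euler equation, that is,
\begin{equation}\label{Lin}
\sigma w+Dw=VD\ph,\qquad w=-\Delta\ph ,
\end{equation}
in the sense of distributions. For a row we also require that $\nabla\ph,w\in L^2((0,2\pi)\times\R)$ and that $\ph(x+2\pi,y)=e^{2\pi i\alpha}\ph(x,y)$ for some $\alpha\in\R$, called the Bloch exponent. The mode is co-periodic if $\alpha\in\Z$.

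The stability of \eqref{MM} has been studied since its discovery. Dauxois, Fauve and Tuckerman \cite{DFT} gave a sufficient condition for stability in a narrow box, and computed unstable modes of the forced viscous problem. Julien, Chomaz and Lasheras \cite{JCL} computed a two-dimensional instability which leads to a staggered array. Doubly periodic sinh-Poisson arrays were studied numerically in \cite{GC}. To our knowledge, the inviscid instability of \eqref{MM} had not been proved.

Rigorous results are available for co-rotating vortices. After the perturbative work \cite{FVY}, Liao, Lin and Zhu \cite{LLZ} proved that all Kelvin--Stuart vortices are stable under co-periodic perturbations and unstable for every $\alpha\notin\Z$. Lin and Zhu \cite{LZhu} have recently extended the instability to general rows of cat's eyes. In the counter-rotating case, Cao-Labora, Colombo, Dolce and Ventura \cite{CCDV} treated the Taylor--Green flow $\sin x\sin y$, which is the square array with linear $g$. They determined its co-periodic unstable spectrum with computer assistance, and found real unstable eigenvalues for rescalings of the flow.

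Our first result holds for every vorticity law in \eqref{Eq}.

\begin{theorem}\label{Main}
Let $g$ be as in \eqref{Eq}.
\begin{itemize}
\item Every square array has a growing mode which is $4\pi$-periodic in both variables and vanishes on the boundary of $(-\pi,\pi)^2$.
\item Every row has a growing mode which is $4\pi$-periodic in $x$.
\end{itemize}
\end{theorem}

Thus the symmetric four-vortex state in a square container is linearly unstable for every monotone profile. The period $4\pi$ cannot be replaced by $2\pi$ in the first statement, because the co-periodic unstable eigenvalues of the Taylor--Green flow are not real \cite{CCDV}. For the Mallier--Maslowe family we can treat every wavelength.

\begin{theorem}\label{ThmMM}
For every $\eps\in(0,1)$ and every $\alpha\in\R$, the flow \eqref{MM} has a growing mode with Bloch exponent $\alpha$. If $\dist(\alpha,\Z)<\sqrt{1-\eps^2}$, it has infinitely many such modes, with distinct rates.
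\end{theorem}

In contrast with the Kelvin--Stuart vortices, the flows \eqref{MM} are therefore unstable even under co-periodic perturbations. The threshold $\sqrt{1-\eps^2}$ is sharp, as we show in the Appendix.

As in the work of Lin \cite{Lin}, we integrate \eqref{Lin} along trajectories and follow the resulting operator as $\sigma$ varies. A reflection makes this operator self-adjoint, and a growing mode appears when the even and the odd functions carry different numbers of negative directions. Criteria of this kind go back to Jones \cite{Jones} and Grillakis \cite{Gr}; see also \cite{LS,LZ} and, for Euler flows, \cite{LLZ,LZhu}. The difficulty is to compare the two numbers when $g$ is arbitrary, or when both numbers may be infinite. For square arrays we combine the angular monotonicity of $\psi$ around a corner with a trace identity in the spirit of Earnshaw's theorem in electrostatics. For \eqref{MM} we compare the two counts at a small positive $\sigma$. For general rows, Theorem \ref{Main} is a consequence of the following alternative.

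\begin{theorem}\label{ThmRow}
Let $\psi$ be a row.
\begin{itemize}
\item If $g'(0)>0$, there are infinitely many co-periodic growing modes, with distinct rates.
\item If $g'(0)=0$, then there is a co-periodic growing mode, or there is a growing mode for every Bloch exponent $\alpha\notin\Z$.
\end{itemize}
\end{theorem}

Section \ref{Sec:Prelim} fixes the notation and outlines the argument. The instability criterion is proved in Section \ref{Sec:Lin}. The estimates needed to apply it are given in Sections \ref{Sec:Sq}, \ref{Sec:Row} and \ref{Sec:MM}, and the three theorems are deduced in Section \ref{Sec:Proofs}.

\section{Notation and preliminary results}\label{Sec:Prelim}

Perturbations are complex valued. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and the norm of $L^2(\Omega)$, and we set $(f,h)_V=(Vf,h)$ and $\|f\|_V^2=(f,f)_V$. Note that $V$ is bounded and non-negative. By Hopf's lemma, $\partial_\nu\psi<0$ on the open sides of $\Omega$.

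For a row, we have
\begin{equation}\label{decay}
|\psi|+|\nabla\psi|+|\nabla^2\psi|\le C_\beta e^{-\beta|y|}\qquad\text{for }0<\beta<\sqrt{1-g'(0)} .
\end{equation}
Indeed, choose $\gamma\in(0,1)$ with $\gamma^2-\beta^2>g'(0)$. For large $|y|$, the maximum principle applied to $\psi/\cos\gamma x$ gives $\psi\le Ce^{-\beta|y|}\cos\gamma x$ in $\Omega$. Interior estimates give the rest.

The flow $\Phi_t$ of $\nabla^\perp\psi$ preserves $\Omega$ and the area. Hence $D$ is skew-adjoint on $L^2(\Omega)$, and its domain contains $H^1(\Omega)$. Let $P$ be the orthogonal projection onto $\ker D$, which is the time average along streamlines. For $\sigma>0$ we put
\[
B_\sigma=D(\sigma+D)^{-1},\qquad E_\sigma=\sigma(\sigma+D)^{-1}-P=1-P-B_\sigma .
\]
These operators are contractions, and they commute with multiplication by functions of $\psi$. By the spectral theorem, $E_\sigma\to0$ strongly as $\sigma\to0$, $E_\sigma$ is injective on the range of $1-P$, and
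\[
\|B_\sigma f\|_V^2+\|E_\sigma f\|_V^2=\|(1-P)f\|_V^2 .
\]
On $H^1(\Omega)$ we consider the quadratic forms
\[
\cL(\ph)=\|\nabla\ph\|^2-\|\ph\|_V^2,\qquad Q(\ph)=\|\nabla\ph\|^2-\|(1-P)\ph\|_V^2,
\]
\[
Q_\sigma(\ph)=\|\nabla\ph\|^2-\|B_\sigma\ph\|_V^2=Q(\ph)+\|E_\sigma\ph\|_V^2 .
\]
They satisfy $\cL\le Q\le Q_\sigma$.

We shall use two standard facts. First, if $v>0$ solves $-\Delta v=Vv$ in a connected open set $U$, then
\begin{equation}\label{GS}
\int_U|\nabla\ph|^2-V|\ph|^2\ \ge\ \int_U v^2|\nabla(\ph/v)|^2\qquad\text{for }\ph\in H^1_0(U).
\end{equation}
This is an identity on $C_c^\infty(U)$, and the inequality follows from Fatou's lemma. In particular, the left side can vanish only if $\ph\in\C v$. Second, a coercive form minus a compact one is coercive on a closed subspace of finite codimension. If such a form is non-negative, it controls the squared distance to its null space.

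\subsection{Outline of the proofs: the symmetry classes}

We look for modes in a Hilbert space $X$ of functions $\ph\in H^1_{loc}(\R^2)$, with norm $\|\nabla\ph\|$ and a unitary involution $R$. There are three choices.
\begin{itemize}
\item[(S)] For a square array: $\ph$ is even across $x=0$ and $y=0$, and odd across $x=\pi$ and $y=\pi$. Here $R\ph(x,y)=\ph(y,x)$.
\item[(B$_\alpha$)] For a row and $0\le\alpha\le\frac12$: $\ph(x+\pi,-y)=-e^{i\pi\alpha}\ph(x,y)$. Here $R\ph(x,y)=-\ph(x,-y)$.
\item[(N)] For a row: $\ph$ is even across $x=\pm\frac\pi2$, satisfies $\ph(-x,-y)=\ph(x,y)$, and is taken modulo constants. Here $R\ph(x,y)=\ph(x,-y)$.
\end{itemize}
Functions of class (B$_\alpha$) have Bloch exponent $\alpha$, and those of class (N) are co-periodic. We identify $\ph$ with its restriction to $\Omega$, and write $X_\pm=\ker(R\mp1)$ and $\ph=\ph_++\ph_-$.

In (S), the only boundary condition is $\ph=0$ on the sides $x=\pi$ and $y=\pi$. In (N) there is none; $X_+$ consists of the functions even in both variables, and $X_-$ of those odd in both. In (B$_\alpha$),
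\begin{align*}
X_+&=\{\ph\text{ odd in }y:\ \ph(\tfrac\pi2,y)=e^{i\pi\alpha}\ph(-\tfrac\pi2,y)\},\\
X_-&=\{\ph\text{ even in }y:\ \ph(\tfrac\pi2,y)=-e^{i\pi\alpha}\ph(-\tfrac\pi2,y)\}.
\end{align*}
The frequencies in $x$ of the last space lie in $\alpha+1+2\Z$. In all three cases, Poincar\'e's inequality gives
\begin{equation}\label{Poinc}
\|\ph\|\le2\|\nabla\ph\|\qquad\text{for }\ph\in X_- .
\end{equation}
We also have $X_+\subset H^1(\Omega)$, except in (B$_0$) and (N). In these two cases only the average $\bar\ph(y)$ of $\ph$ in $x$ may fail to be square integrable. We may take $\bar\ph(0)=0$, so that $|\bar\ph(y)|\le|y|^{1/2}\|\nabla\ph\|$. It follows that, in all cases, $X\cap H^1(\Omega)$ is dense in $X$, and that
\begin{equation}\label{compact}
X\ni\ph\mapsto\ph/\rho\in L^2(\Omega)\quad\text{is compact, where }\rho=1+y^2 .
\end{equation}

We will rewrite \eqref{Lin} as $M_\sigma\ph=0$, where $M_\sigma$ is a self-adjoint compact perturbation of $R$ which tends to $R$ as $\sigma\to\infty$. We then show that, for some small $\sigma$, the operator $M_\sigma$ is negative on a subspace larger than $X_-$. An eigenvalue must cross zero in between.

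\section{Properties of the linearized operator}\label{Sec:Lin}

If $\nabla\ph\in L^2(\Omega)$, we define
\[
B_\sigma\ph=(\sigma+D)^{-1}D\ph=\int_0^\infty e^{-\sigma t}(D\ph)\circ\Phi_{-t}\,dt .
\]
This agrees with the previous definition on $H^1(\Omega)$. We define $K_\sigma$, $M_\sigma$ and $m_\sigma$ on $X$ by
\[
(\nabla K_\sigma\ph,\nabla f)=(B_\sigma\ph,f)_V\quad\forall f\in X,\qquad M_\sigma=R(1-K_\sigma),\qquad m_\sigma(\ph)=(\nabla M_\sigma\ph,\nabla\ph).
\]

\begin{lemma}\label{LemK}
The operator $K_\sigma$ is compact, depends continuously on $\sigma>0$ in norm, and tends to $0$ in norm as $\sigma\to\infty$. Every non-zero element of $\ker M_\sigma$ is a growing mode with rate $\sigma$.
\end{lemma}

\begin{proof}
The velocity is bounded, so $\rho\circ\Phi_t\le C(1+t^2)\rho$. The function $\rho|\nabla\psi|$ is bounded on $\Omega$, by \eqref{decay} in the case of a row. Hence
\[
\|\rho\,(D\ph)\circ\Phi_{-t}\|\le C(1+t^2)\|\nabla\ph\| .
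\]
Thus $\rho B_\sigma:X\to L^2(\Omega)$ is bounded, is norm continuous in $\sigma$, and tends to $0$ as $\sigma\to\infty$. Together with \eqref{compact}, this gives the first assertion. In (N) the definition does not depend on additive constants, because $\sigma\int_\Omega VB_\sigma\ph=\int_\Omega VD\ph=0$.

The class $X$ is defined by relations $\ph\circ\gamma=\chi(\gamma)\ph$, where $\chi$ is a character of a group of isometries acting transitively on the cells. These isometries satisfy $\psi\circ\gamma=(\det\gamma)\psi$, so they preserve $V$ and commute with $\Phi_t$. Therefore $w=VB_\sigma\ph$, defined on $\R^2$ by the same integral, satisfies the same relations as $\ph$. Now let $K_\sigma\ph=\ph$. Testing with $f=\sum_\gamma\overline{\chi(\gamma)}\,\zeta\circ\gamma$, where $\zeta\in C_c^\infty(\R^2)$, we obtain $-\Delta\ph=w$ in $\R^2$. This gives \eqref{Lin}.
\end{proof}

\begin{lemma}\label{LemId}
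The operator $M_\sigma$ is self-adjoint. For $\ph\in X\cap H^1(\Omega)$ we have
\begin{align}
m_\sigma(\ph)&=\|\nabla\ph_+\|^2-Q(\ph_-)-\|B_\sigma\ph_+-E_\sigma\ph_-\|_V^2,\label{Id}\\
m_\sigma(\ph)&\le Q(\ph_+)+\|E_\sigma\ph_+\|_V^2+2\|E_\sigma\ph_+\|_V\|\ph_-\|_V-Q_\sigma(\ph_-).\label{Ineq}
\end{align}
\end{lemma}

\begin{proof}
The reflection defining $R$ preserves $\Omega$ and $\psi$, so $RD=-DR$ on $L^2(\Omega)$. Hence $RB_\sigma$ is self-adjoint on $L^2(\Omega)$, and by density $M_\sigma$ is self-adjoint on $X$. Moreover, $R$ commutes with $P$ and with $B_\sigma^*B_\sigma=\frac12(B_\sigma+B_\sigma^*)$. Consequently, if $f,h\in L^2(\Omega)$ satisfy $Rf=f$ and $Rh=-h$, then
\begin{equation}\label{cross}
(B_\sigma f,h)_V=(B_\sigma f,E_\sigma h)_V=-(E_\sigma f,h)_V .
\end{equation}
For the first equality write $h=Ph+B_\sigma h+E_\sigma h$. For the second, use $B_\sigma f=(1-P)f-E_\sigma f$ in the first expression. Expanding $m_\sigma$, we find
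\[
m_\sigma(\ph)=Q_\sigma(\ph_+)-Q_\sigma(\ph_-)+2\operatorname{Re}(B_\sigma\ph_+,\ph_-)_V .
\]
Both formulas now follow from \eqref{cross}.
\end{proof}

\begin{prop}\label{Crit}
Let $Z\subset X_-$ be a closed subspace of finite codimension $d$ in $X_-$, and let $W\subset X_+$ have finite dimension $N>d$. If $m_{\sigma_0}<0$ on $(W\oplus Z)\setminus\{0\}$ for some $\sigma_0>0$, then
\[
\sum_{\sigma>\sigma_0}\dim\ker M_\sigma\ge N-d .
\]
\end{prop}

\begin{proof}
By Lemma \ref{LemK}, the set $\{K_\sigma:\sigma\ge\sigma_0\}\cup\{0\}$ is a compact set of compact operators. So there is a closed subspace $Z'\subset Z$, of finite codimension $d'$ in $X_-$, such that $m_\sigma(z)\le-\frac12\|\nabla z\|^2$ for all $z\in Z'$ and $\sigma\ge\sigma_0$. Let $\Pi$ be the orthogonal projection of $X$ onto $Z'$, and let $H=\ker\Pi$.

We perform a Lyapunov--Schmidt reduction. For $h\in H$, the equation $\Pi M_\sigma(h+z)=0$ has a unique solution $z=z_\sigma(h)\in Z'$, which is the maximizer of $m_\sigma(h+\cdot)$ on $Z'$. The reduced operator $F_\sigma h=M_\sigma(h+z_\sigma(h))$ is self-adjoint on $H$, and
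\[
\dim\ker F_\sigma=\dim\ker M_\sigma,\qquad (\nabla F_\sigma h,\nabla h)=\max_{z\in Z'}m_\sigma(h+z).
\]
Since $R$ preserves $Z'$ and $H$, the operator $F_\sigma-R|_H$ is compact, is norm continuous in $\sigma$, and tends to $0$ as $\sigma\to\infty$. Also, $R|_H$ equals $-1$ on a space of dimension $d'$ and $1$ on its orthogonal complement.

Let $\nu_1(\sigma)\le\nu_2(\sigma)\le\dots$ be the min-max values of $F_\sigma$. They are continuous, and $\nu_j(\sigma)\to1$ as $\sigma\to\infty$ if $j>d'$. By hypothesis, $F_{\sigma_0}$ is negative definite on $W\oplus(Z\cap H)$, which has dimension $N+d'-d$. Hence each $\nu_j$ with $d'<j\le N+d'-d$ vanishes at some $\sigma>\sigma_0$. The essential spectrum of $F_\sigma$ is $\{1\}$, so these zeros are eigenvalues, counted with multiplicity.
\end{proof}

\begin{cor}\label{CorCrit}
Assume that $Q$ is coercive on a closed subspace $Z$ of codimension $d$ in $X_-$, and negative definite on a subspace $W\subset X_+\cap H^1(\Omega)$ of finite dimension $N>d$. Then $\sum_{\sigma>0}\dim\ker M_\sigma\ge N-d$.
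\end{cor}

\begin{proof}
On $W$ we have $E_\sigma\to0$ in norm as $\sigma\to0$. By \eqref{Ineq}, \eqref{Poinc} and $Q_\sigma\ge Q$, the form $m_\sigma$ is negative definite on $W\oplus Z$ for small $\sigma$.
\end{proof}

Each $\ker M_\sigma$ has finite dimension. Therefore, whenever $N-d$ can be taken arbitrarily large, there are infinitely many distinct rates.

\section{Choice of the test function for square arrays}\label{Sec:Sq}

Here $\psi$ is a square array and $X$ is the class (S). We recall a theorem of Berestycki and Nirenberg \cite[Theorem 1.3]{BN}. Suppose that a bounded domain is symmetric about a line and convex in the normal direction. Then every positive classical solution of $-\Delta\psi=g(\psi)$ vanishing continuously on the boundary, with $g$ Lipschitz, is symmetric about the line, and its derivative in the direction pointing away from the line is negative. Thus $\psi$ has all the symmetries of the square, and
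\begin{equation}\label{diag}
\psi_y-\psi_x>0\qquad\text{in }T=\{0<y<x<\pi\}.
\end{equation}

\begin{lemma}\label{SqOdd}
The form $Q$ is coercive on $X_-$.
\end{lemma}

\begin{proof}
The functions $\psi_y-\psi_x$ and $v=x\psi_y-y\psi_x$ are annihilated by $\Delta+V$. The first is positive in $T$ and on its lower side, so it is not in $H^1_0(T)$. By \eqref{GS}, $\cL$ is positive definite on $H^1_0(T)$.

The function $v$ vanishes on the diagonal and is positive on the other two open sides of $T$. Its negative part therefore belongs to $H^1_0(T)$, and $\cL$ vanishes on it. Hence $v\ge0$ in $T$. Since $v$ is even in $y$, the strong maximum principle gives $v>0$ in $T'=\{|y|<x<\pi\}$. Note that $v\notin H^1_0(T')$.

A function $\ph\in X_-$ is even in $y$ and vanishes on the lines $y=x$ and $x=\pi$. Thus $\ph|_{T'}\in H^1_0(T')$, and by symmetry and \eqref{GS},
\[
\cL(\ph)=\int_{T'}|\nabla\ph|^2-V|\ph|^2>0\qquad\text{if }\ph\ne0 .
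\]
The term $\|\ph\|_V^2$ is compact, so $\cL$ is coercive on $X_-$. We conclude because $Q\ge\cL$.
\end{proof}

The next lemma compares the displacements of the vortex along the two diagonals. Their second variations add up to zero, so the sign of one determines the sign of the other.

\begin{lemma}\label{SqEven}
There is $\ph_+\in X_+$ with $Q(\ph_+)<0$.
\end{lemma}

\begin{proof}
Let $\omega=g(\psi)$. It vanishes on $\partial\Omega$ and is not identically zero. Define $\ph_\pm\in X_\pm$ by
\[
(\nabla\ph_\pm,\nabla f)=(\omega_x\pm\omega_y,f)=(\psi_x\pm\psi_y,f)_V\qquad\forall f\in X,
\]
and consider the positive numbers $e_\pm=\|\nabla\ph_\pm\|^2$ and $n_\pm=\|\psi_x\pm\psi_y\|_V^2$.

\medskip
{\bf Step 1:} \emph{We have $e_++e_-=n_++n_-$.}

Integrating by parts, we get $n_++n_-=2(\nabla\omega,\nabla\psi)=2\|\omega\|^2$. Let $j,l$ range over $\{\frac12,\frac32,\dots\}$. The functions $\frac2\pi\cos jx\cos ly$ form an orthonormal basis of eigenfunctions of the Laplacian in the class (S). The coefficients of $\omega_x\pm\omega_y$ in this basis are $ja_{jl}\pm lb_{jl}$, where
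\[
a_{jl}=\frac2\pi\int_\Omega\omega\sin jx\cos ly,\qquad b_{jl}=\frac2\pi\int_\Omega\omega\cos jx\sin ly .
\]
Since $\omega(\pi-x,\pi-y)=\omega(x,y)$, we have $|a_{jl}|=|b_{jl}|$. The functions $\frac2\pi\sin jx\cos ly$ also form an orthonormal basis of $L^2(\Omega)$. Hence
\[
e_++e_-=2\sum_{j,l}\frac{j^2a_{jl}^2+l^2b_{jl}^2}{j^2+l^2}=2\sum_{j,l}a_{jl}^2=2\|\omega\|^2 .
\]

{\bf Step 2:} \emph{Conclusion.}

Since $\psi_y=Dx$ and $\psi_x=-Dy$, we have $P\psi_x=P\psi_y=0$. Therefore
\[
e_\pm=(\psi_x\pm\psi_y,(1-P)\ph_\pm)_V\le\sqrt{n_\pm}\,\|(1-P)\ph_\pm\|_V ,
\]
which gives $Q(\ph_\pm)\le e_\pm(1-e_\pm/n_\pm)$. By Lemma \ref{SqOdd} we have $Q(\ph_-)>0$, so $e_-<n_-$. Step 1 then yields $e_+>n_+$, and thus $Q(\ph_+)<0$.
\end{proof}

\section{Estimates for general rows}\label{Sec:Row}

From now on $\psi$ is a row. We denote by $\ph^e$ and $\ph^o$ the parts of $\ph|_\Omega$ which are even and odd in $x$. The projection $P$ commutes with the reflection in $x$, so $Q(\ph)=Q(\ph^e)+Q(\ph^o)$. By the monotonicity of $\psi$, the streamlines in $\Omega\setminus\{0\}$ are closed curves, symmetric about both axes. Hence
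\begin{equation}\label{Podd}
P\ph=0\quad\text{and}\quad Q(\ph)=\cL(\ph)\qquad\text{if }\ph\in H^1(\Omega)\text{ is odd in }y .
\end{equation}

\begin{lemma}\label{RowOdd}
There is $c>0$ such that $Q(\ph)\ge c\,\dist_{H^1}(\ph,\C\psi_x)^2$ for every $\ph\in H^1(\Omega)$ which is odd in $x$.
\end{lemma}

\begin{proof}
Restrict $\ph$ to $x>0$ and extend it evenly across $x=\frac\pi2$. The result belongs to $H^1_0((0,\pi)\times\R)$, and $-\psi_x>0$ in this strip. By \eqref{GS}, $\cL(\ph)\ge0$, with equality exactly on $\C\psi_x$. Furthermore $\|\ph\|\le\|\ph_x\|$, $g'(0)<1$, and $V\to g'(0)$ at infinity. So, on functions odd in $x$, $\cL$ is a coercive form minus a compact one. The claim follows from $Q\ge\cL$.
\end{proof}

\begin{lemma}\label{RowTest}
In the class {\rm(B$_\alpha$)} there is $\ph\in X_+\cap H^1(\Omega)$ such that $\cL(\ph^e)+\|\nabla\ph^o\|^2<0$. In particular, $Q(\ph)<0$.
\end{lemma}

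\begin{proof}
The function $\psi_y$ is odd in $y$, is even in $x$, and vanishes on $\partial\Omega$. Its restriction to $\Omega$ thus belongs to $X_+$, and $\cL(\psi_y)=0$. Take $\ph=\psi_y+te^{i\alpha x}f(y)$, where $t\in\R$ and $f\in C_c^\infty(\R)$ is real and odd. Integrating by parts, we find
\[
\cL(\ph^e)+\|\nabla\ph^o\|^2=4t\cos\frac{\pi\alpha}{2}\int_\R\psi_{xy}(\tfrac\pi2,y)f(y)\,dy+O(t^2).
\]
Since $\psi_x(\frac\pi2,\cdot)$ is negative and tends to $0$, the odd function $\psi_{xy}(\frac\pi2,\cdot)$ is not identically zero. We can therefore choose $f$ and $t$ so that the right side is negative. The last assertion follows from \eqref{Podd}.
\end{proof}

We next treat the case in which $Q$ is non-negative on the even functions. It may have a null space there, and for this reason we use the identity \eqref{Id} in place of Corollary \ref{CorCrit}.

\begin{prop}\label{RowBloch}
Assume that $g'(0)=0$, and that $Q\ge0$ on the functions of $H^1(\Omega)$ which are even in both variables. Then, for every $\alpha\in(0,\frac12]$, there is a growing mode in the class {\rm(B$_\alpha$)}.
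\end{prop}

\begin{proof}
By the hypothesis and Lemma \ref{RowOdd}, we have $Q\ge0$ on $X_-$.

\medskip
{\bf Step 1:} \emph{We have $V=o(e^{-|y|})$ as $|y|\to\infty$, and $|\psi_x(\frac\pi2,y)|\ge ce^{-|y|}$.}

We use the fact that the bounded solution of $-f''+n^2f=h$, for $n\ge1$ and bounded $h$, is
\begin{equation}\label{ODE}
f(y)=\frac1{2n}\int_\R e^{-n|y-s|}h(s)\,ds .
\end{equation}
Since $g'(0)=g''(0)=0$, we have $g'(s)=o(s)$ as $s\to0$. By \eqref{decay}, $g(\psi)=O(e^{-3|y|/2})$. Expand $\psi$ in the functions $\cos nx$ with $n$ odd. By \eqref{ODE}, the coefficients are $O(n^{-2}e^{-|y|})$. Hence $\psi=O(e^{-|y|})$, which gives the first claim. Moreover, $\psi$ is superharmonic in $\Omega$ and $\psi(x,0)\ge c\cos x$. Thus $\psi\ge ce^{-|y|}\cos x$ in $\Omega$, which gives the second.

\medskip
{\bf Step 2:} \emph{We have $Q(\ph)\ge c\|\ph^o\|_V^2$ for $\ph\in X_-$.}

Since $V\to0$ at infinity, $Q$ is a coercive form minus a compact one on $X_-$. So it suffices to prove that $Q(\ph)=0$ implies $\ph^o=0$.

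If $Q(\ph)=0$, then $\ph^o=a\psi_x$ for some $a\in\C$, and $\ph^e$ minimizes $Q$ among the functions even in both variables. Thus
\[
-\Delta\ph^e=V(1-P)\ph^e\ \text{ in }\Omega,\qquad \partial_\nu\ph^e=0\ \text{ on }\partial\Omega .
\]
Then $\ph^e\in H^2(\Omega)$ is bounded, and so is its average $P\ph^e$. By Step 1, the right side is $o(e^{-|y|})$. Expand $\ph^e$ in the functions $\cos nx$ with $n$ even. For $n\ge2$, formula \eqref{ODE} shows that the coefficients are $n^{-2}o(e^{-|y|})$, uniformly in $n$. The coefficient with $n=0$ belongs to $H^1(\R)$, so two integrations from infinity show that it is $o(e^{-|y|})$. Hence $\ph^e=o(e^{-|y|})$.

The boundary condition of $X_-$ reads
\[
(1-e^{i\pi\alpha})\,a\,\psi_x(\tfrac\pi2,y)=-(1+e^{i\pi\alpha})\,\ph^e(\tfrac\pi2,y).
\]
Since $\alpha\ne0$, the lower bound of Step 1 forces $a=0$.

\medskip
{\bf Step 3:} \emph{Conclusion.}

Let $W$ be spanned by the function of Lemma \ref{RowTest}, and let $\ph_+\in W$ and $\ph_-\in X_-$. The map $(x,y)\mapsto(-x,-y)$ commutes with $B_\sigma$ and $E_\sigma$. The parts of $\ph_+$ and $\ph_-$ which are odd under this map are $\ph_+^e$ and $\ph_-^o$. We keep only these parts in the last term of \eqref{Id}. Using \eqref{cross} and \eqref{Podd}, we get
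\begin{align*}
m_\sigma(\ph_++\ph_-)&\le\|\nabla\ph_+\|^2-Q(\ph_-)-\|B_\sigma\ph_+^e-E_\sigma\ph_-^o\|_V^2\\
&\le\cL(\ph_+^e)+\|\nabla\ph_+^o\|^2+\|E_\sigma\ph_+^e\|_V^2+2\|E_\sigma\ph_+^e\|_V\|\ph_-^o\|_V-Q(\ph_-).
\end{align*}
By Step 2, this is at most $\cL(\ph_+^e)+\|\nabla\ph_+^o\|^2+C\|E_\sigma\ph_+^e\|_V^2$. For small $\sigma$, it is negative whenever $\ph_+\ne0$.

If $\ph_+=0$, then $m_\sigma(\ph_-)=-Q(\ph_-)-\|E_\sigma\ph_-\|_V^2\le0$. In case of equality, the injectivity of $E_\sigma$ gives $\sqrt V(1-P)\ph_-=0$, and then $\|\nabla\ph_-\|^2=Q(\ph_-)=0$. So Proposition \ref{Crit} applies with $Z=X_-$.
\end{proof}

\section{Estimates for the Mallier--Maslowe vortices}\label{Sec:MM}

Let $\psi=\psi_\eps$, and set
\[
k=\sqrt{1-\eps^2},\qquad q=\frac{\cos x}{\cosh\eps y},\qquad p=\sqrt{1-q^2}.
\]
Then $\psi=2\operatorname{artanh}(\eps q)$ is a row with $g'(0)=k^2$, and
\[
V=k^2+V_1,\qquad V_1=\frac{8k^2\eps^2q^2}{(1-\eps^2q^2)^2}=\frac{8k^2\eps^2q^2}{(k^2+\eps^2p^2)^2}.
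\]
We introduce coordinates $(q,\theta)\in(0,1)\times(\R/2\pi\Z)$ on $\Omega\setminus\{0\}$ by
\[
\sin x=p\sin\theta,\qquad \sinh\eps y=\frac pq\cos\theta .
\]
Differentiating, we find
\begin{equation}\label{angle}
x_\theta=\frac{p\cos\theta}{\cos x},\qquad y_\theta=-\frac{p\sin\theta}{\eps\cos x},\qquad dx\,dy=\frac{dq\,d\theta}{\eps q},\qquad D=-\frac{2\eps^2q}{1-\eps^2q^2}\,\partial_\theta .
\end{equation}
In particular, $P$ is the average in $\theta$. The following lemma says that a slowly varying even function of $y$ is almost constant on the streamlines.

\begin{lemma}\label{slow}
Let $f=f(y)\in H^1(\R)$ be even. With norms taken in $L^2(\Omega)$, we have
\[
\|(1-P)f\|\le\frac{\pi}{\sqrt{12}\,\eps}\,\|f'\| .
\]
\end{lemma}

\begin{proof}
Write $f(y)=h(\log\sinh\eps|y|)$ and $s=\log(p/q)$. Then $f=h(s+\log|\cos\theta|)$ and $|dq|/q=p^2|ds|\le|ds|$. On each streamline the average is the best constant approximation in $L^2$. Hence
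\begin{align*}
\|(1-P)f\|^2&\le\frac1\eps\int_0^{2\pi}\!\!\int_\R|h(s+\log|\cos\theta|)-h(s-\log2)|^2\,ds\,d\theta\\
&\le\frac1\eps\int_0^{2\pi}\log^2|2\cos\theta|\,d\theta\int_\R|h'|^2=\frac{\pi^3}{6\eps}\int_\R|h'|^2 .
\end{align*}
Since $(\log\sinh\eps y)'\ge\eps$ for $y>0$, we have $\int_\R|h'|^2\le\eps^{-1}\int_0^\infty|f'|^2dy=(2\pi\eps)^{-1}\|f'\|^2$.
\end{proof}

\subsection{Concentrated vortices}

\begin{prop}\label{MMconc}
If $k\le\frac12$ and $0<\alpha\le\frac12$, there is a growing mode in the class {\rm(B$_\alpha$)}.
\end{prop}

\begin{proof}
Let first $\ph\in H^1(\Omega)$ be even in both variables, and put $a=\|\ph_x\|$ and $b=\|\ph_y\|$. Then $\ph$ is $\pi$-periodic in $\theta$, so Wirtinger's inequality holds with constant $\frac14$ on almost every streamline. By \eqref{angle} and $\cos x\ge q$, we have
\[
\frac{V_1}4|\ph_\theta|^2\le\frac{2k^2\eps^2p^2}{(k^2+\eps^2p^2)^2}\Big(|\ph_x|^2+\frac{|\ph_y|^2}{\eps^2}\Big)\le\frac12\Big(|\ph_x|^2+\frac{|\ph_y|^2}{\eps^2}\Big).
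\]
As $\eps^2\ge\frac34$, this gives
\[
\int_\Omega V_1|(1-P)\ph|^2\le\frac{a^2}2+\frac{2b^2}3 .
\]
Let $\bar\ph(y)$ be the average of $\ph$ in $x$. Since $\ph$ is even in $x$, we have $\|\ph-\bar\ph\|\le a/2$. We apply Lemma \ref{slow} to $\bar\ph$ and use $k\le\frac12$ and $k/\eps\le1/\sqrt3$. This gives
\[
k^2\|(1-P)\ph\|^2\le\Big(\frac a4+\frac{\pi b}6\Big)^2\le\Big(\frac18+\frac{\pi^2}{12}\Big)\Big(\frac{a^2}2+\frac{b^2}3\Big).
\]
Since $\frac18+\frac{\pi^2}{12}<1$, the last two bounds yield $Q(\ph)\ge c\|\nabla\ph\|^2$.

Together with Lemma \ref{RowOdd}, this shows that
\[
Q(\ph)\ge c\inf_{t\in\C}\|\nabla(\ph-t\psi_x)\|^2\qquad\text{for }\ph\in X_- .
\]
If $Q$ were not coercive on $X_-$, a normalized sequence in $X_-$ would converge to a non-zero multiple of $\psi_x$, by this estimate and \eqref{Poinc}. But $\psi_x\notin X_-$, because $\psi_x(\frac\pi2,y)=-\psi_x(-\frac\pi2,y)\ne0$ and $\alpha\neq0$. We conclude by Lemma \ref{RowTest} and Corollary \ref{CorCrit}.
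\end{proof}

\subsection{Counting negative directions far from the cores}

When $k>1-\alpha$, the form $Q$ may have infinitely many negative directions on both $X_+$ and $X_-$. For $\sigma>0$, only a region $|y|<Y$, with $Y$ of order $|\log\sigma|$, contributes to $Q_\sigma$. We show that the count on $X_+$ exceeds the count on $X_-$ by a positive multiple of $Y$.

\begin{prop}\label{MMcount}
If $0\le\alpha\le\frac12$ and $\alpha<k$, there are infinitely many growing modes in the class {\rm(B$_\alpha$)}, with distinct rates.
\end{prop}

\begin{proof}
Let $\xi_*=\sqrt{k^2-\alpha^2}>0$. Constants denoted by $C$, $C_1$ or $c_0$ depend only on $\eps$ and $\alpha$. We take a small $\delta>0$ and put $\eta=c_0\sqrt\delta$, where $c_0\in(0,1]$ is chosen below. For small $\sigma>0$, we define $Y$ by $e^{-\eps Y}=\delta\sigma$.

\medskip
{\bf Step 1:} \emph{We have $Q_\sigma(\ph)\ge\delta\|\nabla\ph\|^2$ on a closed subspace $Z\subset X_-$ of codimension}
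\[
d\le\frac Y\pi(\xi_*+C\delta-\eta)+C_\delta,
\]
\emph{where $C_\delta$ does not depend on $\sigma$.}

Let $\Omega_Y=\Omega\cap\{|y|<Y\}$, let $\|\cdot\|_Y$ be the norm of $L^2(\Omega_Y)$, and let $\xi_n=n\pi/Y$. On $\Omega_Y$ we expand $\ph\in X_-$ as
\[
\ph=\sum_{n\ge0}\ph_n(x)\cos\xi_ny=\ph^l+\ph^h,
\]
where $\ph^l$ collects the terms with $\xi_n\le\eta$. The terms are mutually orthogonal, and so are their gradients. Each $\ph_n$ has frequencies in $\alpha+1+2\Z$. Let $f(y)$ be the average of $\ph^l$ in $x$, extended by the constant $f(Y)$ for $|y|\ge Y$. Poincar\'e's inequality in $x$ gives
\begin{equation}\label{low}
\|\ph-f\|_Y^2\le\|\ph^l_x\|_Y^2+\|\ph^h\|_Y^2,\qquad\|f'\|\le\eta\|\ph^l\|_Y\le2\eta\|\ph_x^l\|_Y .
\end{equation}
Also, $\|\ph-f\|_Y\le\|\ph\|\le2\|\nabla\ph\|$.

Let $\zeta(y)$ be the piecewise linear cut-off which equals $1$ for $|y|\le Y-1$ and $0$ for $|y|\ge Y$. We apply $B_\sigma$ to each term of
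\[
\ph=\zeta(\ph-f)+(1-\zeta)(\ph-f)+f .
\]
For the first term we use that $B_\sigma$ is a contraction. The second term is supported where $|\nabla\psi|\le C\delta\sigma$, and its gradient has norm at most $C\|\nabla\ph\|$. For this term we use $\|B_\sigma h\|\le\sigma^{-1}\|Dh\|$. For the third, $B_\sigma f=B_\sigma(1-P)(f-f(Y))$, and Lemma \ref{slow} applies. We obtain
\[
\|B_\sigma\ph\|\le\|\ph-f\|_Y+C\delta\|\nabla\ph\|+C\eta\|\ph_x^l\|_Y .
\]
By Young's inequality and \eqref{low}, it follows that
\[
\|B_\sigma\ph\|^2\le(1+Cc_0^2)\|\ph_x^l\|_Y^2+\|\ph^h\|_Y^2+C\delta\|\nabla\ph\|^2,
\]
with $C$ independent of $c_0$. We fix $c_0$ so that $k^2(1+Cc_0^2)\le1-\eps^2/2$.

Next, $\int_\Omega V_1|B_\sigma\ph|^2\le\int_\Omega V_1|\ph|^2$. The right side is a compact form on $X_-$, so it is at most $\delta\|\nabla\ph\|^2$ on a closed subspace $Z_\delta$ of finite codimension, independent of $\sigma$. On $Z_\delta$ we thus have
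\[
Q_\sigma(\ph)\ge\int_{\Omega\setminus\Omega_Y}|\nabla\ph|^2+\frac{\eps^2}2\|\nabla\ph^l\|_Y^2+\|\nabla\ph^h\|_Y^2-k^2\|\ph^h\|_Y^2-C_1\delta\|\nabla\ph\|^2 .
\]
Let $Z$ consist of the $\ph\in Z_\delta$ whose coefficient along $e^{i\mu x}\cos\xi_ny$ vanishes whenever
\[
\mu\in\alpha+1+2\Z,\qquad\xi_n>\eta,\qquad\big(1-(C_1+1)\delta\big)(\mu^2+\xi_n^2)<k^2 .
\]
If $(C_1+1)\delta\le\eps^2/2$, then $Q_\sigma(\ph)\ge\delta\|\nabla\ph\|^2$ on $Z$. For small $\delta$, the conditions above imply $|\mu|<1$. Hence $\mu=\alpha-1$, and $\mu^2\ge\alpha^2$ because $\alpha\le\frac12$. They then imply $\eta<\xi_n<\xi_*+C\delta$. We may assume $\eta<\xi_*$, and the bound on $d$ follows.

\medskip
{\bf Step 2:} \emph{Given $\tau>0$, for all small $\sigma$ there is a subspace $W\subset X_+\cap H^1(\Omega)$ of dimension $N\ge\frac Y\pi(\xi_*-\delta)-C_{\delta,\tau}$ on which}
\[
Q(\ph)\le-\delta\xi_*\|\ph\|^2\qquad\text{and}\qquad\|E_\sigma\ph\|\le\tau\|\ph\| .
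\]

Let $Y_1=Y-\ell$, where $\ell>0$ is chosen below. Let $W$ be spanned by the functions $e^{i\alpha x}\sin(n\pi y/Y_1)$ with $0<n\pi/Y_1\le\xi_*-\delta$, extended by zero for $|y|\ge Y_1$. By \eqref{Podd} and $V\ge k^2$, every $\ph\in W$ satisfies
\[
Q(\ph)\le\big(\alpha^2+(\xi_*-\delta)^2-k^2\big)\|\ph\|^2\le-\delta\xi_*\|\ph\|^2 .
\]
Put $q_0=e^{-\eps Y_1-\eps\ell/2}$. The sets $\{q\ge q_0\}$ and $\{q<q_0\}$ are invariant under the flow. On the first, \eqref{angle} shows that the norm of $E_\sigma$ is at most
\[
\frac{\sigma}{2\eps^2q_0}=\frac{e^{-\eps\ell/2}}{2\eps^2\delta}.
\]
On the second, $|y|<Y_1$ implies $\cos x<e^{-\eps\ell/2}$. Since $|\ph|$ does not depend on $x$, this set carries at most a fraction $e^{-\eps\ell/2}$ of $\|\ph\|^2$. Therefore
\[
\|E_\sigma\ph\|^2\le\big(C\delta^{-2}e^{-\eps\ell}+e^{-\eps\ell/2}\big)\|\ph\|^2 ,
\]
and it suffices to take $\ell$ large, depending on $\delta$ and $\tau$ but not on $\sigma$.

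\medskip
{\bf Step 3:} \emph{Conclusion.}

By \eqref{Ineq} and \eqref{Poinc}, on $W\oplus Z$ we have
\[
m_\sigma(\ph)\le-(\delta\xi_*-C\tau^2)\|\ph_+\|^2+C\tau\|\ph_+\|\|\nabla\ph_-\|-\delta\|\nabla\ph_-\|^2 .
\]
This is negative definite if $\tau$ is small in terms of $\delta$. Moreover,
\[
N-d\ge\frac Y\pi\big(c_0\sqrt\delta-C\delta\big)-C_{\delta,\tau}.
\]
We fix $\delta$ so small that the bracket is positive, and then we fix $\tau$. As $\sigma\to0$ we have $Y\to\infty$, and so $N-d\to\infty$. Proposition \ref{Crit} gives the claim.
\end{proof}

\section{Proof of the main theorems}\label{Sec:Proofs}

Bloch exponents are defined modulo $\Z$, and complex conjugation changes $\alpha$ into $-\alpha$. It is therefore enough to consider $0\le\alpha\le\frac12$.

\begin{proof}[Proof of Theorem \ref{ThmRow}]
Assume first that $\kappa=g'(0)>0$, and take the class (B$_0$). On $X_-$ we have $\|\ph\|\le\|\ph_x\|$, so
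\[
Q(\ph)\ge(1-\kappa)\|\nabla\ph\|^2-\int_\Omega|V-\kappa||\ph|^2 .
\]
The last term is compact. Hence $Q$ is coercive on a closed subspace of finite codimension in $X_-$.

The space $X_+$ contains all odd functions $f(y)\in C_c^\infty(\R)$. Choose a bump $f_0$ with $\int|f_0'|^2<\frac\kappa2\int|f_0|^2$. Take disjoint translates of it in a half-line $y>y_0>0$ on which $V>\frac\kappa2$, and extend them oddly. By \eqref{Podd}, $Q$ is negative definite on their span, whose dimension is arbitrarily large. Corollary \ref{CorCrit} gives infinitely many rates.

Assume now that $g'(0)=0$. Suppose that $Q(\ph)<0$ for some $\ph\in H^1(\Omega)$ which is even in both variables, and take the class (N). Then $\ph\in X_+$. The elements of $X_-$ are odd in both variables, so they are orthogonal to $\psi_x$ in $H^1(\Omega)$. By Lemma \ref{RowOdd}, $Q$ is coercive on $X_-$, and Corollary \ref{CorCrit} gives a co-periodic growing mode. If there is no such $\ph$, we apply Proposition \ref{RowBloch}.
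\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
For a square array, Lemmas \ref{SqOdd} and \ref{SqEven} allow us to apply Corollary \ref{CorCrit} with $d=0$ and $N=1$. Functions of class (S) are $4\pi$-periodic and vanish on the boundary of $(-\pi,\pi)^2$. For a row, Theorem \ref{ThmRow} gives a growing mode with $\alpha=0$ or $\alpha=\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMM}]
If $\alpha<k=\sqrt{1-\eps^2}$, we use Proposition \ref{MMcount}. Otherwise $0<k\le\alpha\le\frac12$, and we use Proposition \ref{MMconc}.
\end{proof}

\section*{Appendix: Sharpness of the threshold and other arrays}

We show that, if $\dist(\alpha,\Z)>k=\sqrt{1-\eps^2}$, the growing modes of \eqref{MM} with Bloch exponent $\alpha$ span a space of finite dimension. The argument is the usual one for Hamiltonian operators, see for instance \cite[Section 2]{CCDV}. Products are now taken over a full period strip.

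For two modes $\ph_1,\ph_2$ with rates $\sigma_1,\sigma_2$, put $b_j=-\Delta\ph_j/V$ and $a_j=\ph_j-b_j$. Equation \eqref{Lin} becomes $\sigma_jb_j=Da_j$. The number
\[
h=(\nabla\ph_1,\nabla\ph_2)-(b_1,b_2)_V=(a_1,b_2)_V=(b_1,a_2)_V
\]
satisfies $(\sigma_1+\sigma_2)h=(Da_1,a_2)_V+(a_1,Da_2)_V=0$. Hence every $\ph$ in the span of the modes, with $b=-\Delta\ph/V$, satisfies
\[
\|b\|_V^2=\|\nabla\ph\|^2=(b,\ph)_V\le\|b\|_V\|\ph\|_V .
\]
This gives $\cL(\ph)\le0$. On the other hand, $\|\nabla\ph\|\ge\dist(\alpha,\Z)\|\ph\|$ and $V\to k^2$ at infinity. So $\cL$ is coercive on a subspace of finite codimension, and the claim follows.

Lemma \ref{SqOdd} and the choice of $R$ in (S) use the diagonal symmetry of the square. We do not know whether Theorem \ref{Main} holds for every $g$ when the cells are rectangles of arbitrary aspect ratio.

\end{document}
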